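\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Power-law density tails of a localized cold-atom cloud}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Expansion experiments infer 3D Anderson localization from the shape of
an atomic cloud that has stopped spreading in a random potential
\cite{exp,Yu}. M\"uller and Shapiro \cite{MS} showed that slow
diffusion with $D_E\propto E^a$ produces a stretched-exponential
profile with exponent $2/(a+1)$. They argued that a localized cloud
reaching the mobility edge $E_c$ would instead have a power-law tail,
and they expected this for generic, possibly anisotropic, disorder.
Here we prove a power-law lower bound on that tail, starting from the
lattice Schr\"odinger equation and making no scaling hypothesis. In 3D
the fraction of atoms that remain localized beyond a large distance $r$
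is at least $r^{-9-\epsilon}$. For the standard Anderson model it
follows that the stationary tail is never a stretched exponential, at
any disorder strength.

The predicted tail $\overline n\sim r^{-3-1/\nu}$ \cite{Skip} assumes an
exponential profile at each energy, with a length that diverges as
$(E_c-E)^{-\nu}$. Later treatments \cite{MDS,Banon} also rest on
scaling or on the self-consistent theory. The closest rigorous results
are of two kinds. Aizenman \emph{et al.} \cite{ASFH} bound fractional
moments of the Green function from below by a power of the distance.
They do so at the single energy $E_c$, which has no weight in a cloud.
Germinet and Klein \cite{GK2} show that slow transport, or fast decay of
eigenfunction correlations, in an \emph{open} energy interval implies
localization in that interval. This constrains intervals containing
$E_c$, but these also contain the atoms that escape. To our knowledge no
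power-law bound was known for the localized atoms themselves. The new
ingredient is the inequality (\ref{key}) below, which controls the Green
function by eigenfunctions of exactly the same energy.

Consider non-interacting atoms on $\mathbb Z^d$ with Hamiltonian
$H=T+V$. The nearest-neighbor hopping $T$ has real nonzero amplitudes,
which may differ between the axes, and spectrum $\sigma(T)$. The
potential is $V_x=U_x+\omega_x$. The $\omega_x$ are independent, with a
density $\rho$ of bounded variation that obeys $\rho(v)\le C/(1+v^2)$
and is bounded away from zero on compact subsets of an open interval
$J$. The background $U$ is independent of $\omega$, statistically
homogeneous, and has a finite range of dependence. Its correlations are
otherwise arbitrary. We treat three cases:
\begin{itemize}
\item[(a)] $U=0$ and $E_c\in\sigma(T)+J$. For box or exponential
disorder this means that $E_c$ is an interior point of the spectrum.
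\item[(b)] $U$ is bounded and $J=\mathbb R$, as for arbitrarily weak
Gaussian noise $\omega$.
\item[(c)] All moments of $U$ are finite, as for a speckle intensity,
and $\rho$ is an arbitrarily narrow Lorentzian.
\end{itemize}
We write $|x|$ for the maximum norm, $\Lambda_R=\{|x|<R\}$, $\chi_A$ for
the projector on a set $A$, and $\|u\|_A=\|\chi_Au\|$. An overbar
denotes the ensemble average. Positive constants $c,C$ do not depend on
the distance $r$ or on the energy $E$ near $E_c$.

Let $\Xi$ be the region of complete localization \cite{GK1,GK2}. It is
an open set of energies that includes the spectral gaps. The spectrum in
$\Xi$ is pure point. For each compact interval $K\subset\Xi$, with
spectral projector $P_K$, and each $\zeta<1$,
\begin{equation}
\overline{\sup\nolimits_t|\langle x|e^{-iHt}P_K|0\rangle|^2}
\le C_{K,\zeta}\,e^{-|x|^\zeta}.
\label{loc}
\end{equation}
Let $G_R$ be the resolvent at energy $E$ of $H$ restricted to
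$\Lambda_R$, and let $\partial$ be the outermost layer of
$\Lambda_{3\ell}$. Call this cube \emph{opaque} at $E$ if
\begin{equation}
\|\chi_{\Lambda_\ell}G_{3\ell}\,\chi_\partial\|\le(6\ell)^{-d-1}.
\label{opaque}
\end{equation}
We use the finite-volume criterion of \cite{GK1} in the following form:
if $E\notin\Xi$, then for all large $\ell$ the cube fails to be opaque
at $E$ with probability at least $p_0=841^{-d}$. On the lattice this
theorem requires independence at a distance and Wegner's bound
\cite{Wegner}, which says that the mean density of states per site is at
most $\sup\rho$. Both hold here. By a mobility edge we mean any
$E_c\notin\Xi$ such that the spectrum is almost surely pure point in an
interval $I=(E_0,E_c)$. This includes every threshold at which
continuous spectrum sets in above an interval of point spectrum.

Release an atom at the origin; extended clouds are treated later. By
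Wiener's theorem the infinite-time average of its density is a sum over
the eigenvalues $E_j$. Those in $I$ contribute
\begin{equation}
\overline n(x)=\overline{\sum\nolimits_{E_j\in I}
|\phi_j(0)|^2|\phi_j(x)|^2},
\end{equation}
where $\phi_j$ is the normalized projection of $\delta_0$ on the
eigenspace. Resolve the tail of this profile in energy,
\begin{equation}
N(r)=\sum_{|x|\ge r}\overline n(x)=\int_I dE\,N_E(r).
\end{equation}
We will show that, for every $\epsilon>0$ and all sufficiently large $r$,
\begin{equation}
N_E(r)\ge r^{-3(d-1)-\epsilon}
\label{resolved}
\end{equation}
for almost every $E$ with $0<E_c-E<r^{-\kappa-\epsilon}$. Here $\kappa=d$
in general, and $\kappa=d/2$ if $\rho$ has finite Fisher information
$\mathcal I=\int\rho'^2/\rho$, as a Gaussian or Lorentzian does.
Integrating over $E$ and renaming $\epsilon$ gives
\begin{equation}
N(r)\ge r^{-\alpha-\epsilon},\qquad \alpha=3(d-1)+\kappa.
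\label{tail}
\end{equation}
In 3D, $\alpha=9$ and $15/2$, respectively.

We begin with cases (a) and (b). At fixed $U$, the site energy $V_x$ has
density $\rho_x(V)=\rho(V-U_x)$. We can choose $v$ with
$E_c-v\in\sigma(T)$, and $\eta>0$, such that
\begin{equation}
\rho_x(V)\le\frac{C}{1+V^2},\qquad
\rho_x\ge c\ \text{ on } J_0,
\label{rho}
\end{equation}
where $J_0=[v-2\eta,v+2\eta]$. There is no absolutely continuous
spectrum in $I$, and finite-rank perturbations create none. So for
almost every $E\in I$ the matrix elements of $G=(H-E-i0)^{-1}$ are almost
surely finite and real, and the same holds with a finite cube removed.
We consider only such energies.

The quantities
\begin{equation}
\psi(y)=\frac{G(y,0)}{G(0,0)},\qquad \Sigma=V_0-\frac1{G(0,0)}
\end{equation}
do not depend on $V_0$. We need three facts about rank-one perturbations
\cite{SW}. The singular part of the spectral measure of $\delta_0$ is
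carried by the energies where $\Sigma=V_0$. At an eigenvalue,
$\psi=\phi_j/\phi_j(0)$. The integral of the spectral measure over all
$V_0$ is $dE$. Together they give, for any $F\ge0$ and any interval
$I'\subset I$,
\begin{equation}
\overline{\sum_{E_j\in I'}|\phi_j(0)|^2
F\Big(\frac{\phi_j}{\phi_j(0)}\Big)}
=\int_{I'}dE\;\overline{\rho_0(\Sigma)F(\psi)}.
\label{shell}
\end{equation}
The choice $F=\|\psi\|^2_{|y|\ge r}/\|\psi\|^2$ yields the first of the
following relations. The choice $F=\|\psi\|_\Lambda^2$, with $\Lambda$ a
cube, and Wegner's bound yield the second:
\begin{gather}
N_E(r)=\overline{\rho_0(\Sigma)\,\|\psi\|^2_{|y|\ge r}/\|\psi\|^2},
\label{NE}\\
\overline{\rho_0(\Sigma)\,\|\psi\|^2_\Lambda}\le C|\Lambda|.
\label{count}
\end{gather}

Our main tool is the following inequality. There is a cube $Q$ centered
at the origin such that, for $0<s<1$, almost every $E\in I$ near $E_c$,
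and every finite set $A$ outside $Q$,
\begin{equation}
\overline{\|G\delta_0\|_A^s}\le
C_s\Big[\,\overline{\rho_0(\Sigma)\,\|\psi\|_A}\,\Big]^s ,
\label{key}
\end{equation}
with $C_s$ independent of $A$. The left side is a fractional moment in
the sense of \cite{AM}. It receives contributions from states of all
energies, including the mobile ones just above $E_c$. By (\ref{shell}),
the right side involves only eigenfunctions of energy $E$. Earlier bounds
of this kind \cite{AW} use eigenfunctions from the whole spectrum or from
an enlarged interval, and so cannot separate the two sides of the edge.

To prove (\ref{key}), freeze $U$ and the site energies outside $Q$. Let
$V'$ denote the $m=|Q|-1$ site energies in $Q$ other than $V_0$.
Eliminating the exterior gives
\begin{equation}
\chi_QG\chi_Q=h^{-1},\qquad h=T_Q+V_Q-E-S.
\end{equation}
The self-energy $S$ is a real symmetric matrix on the outermost layer of
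$Q$. It does not depend on $V_Q$, and it may be arbitrarily large.
Outside $Q$, $G\delta_0$ is a fixed linear image of $h^{-1}\delta_0$.
With $D=\det h$ and $D'=\partial D/\partial V_0$, Cramer's rule gives
\begin{equation}
\chi_AG\delta_0=\frac{\mathbf p(V')}{D},\qquad
\chi_A\psi=\frac{\mathbf p(V')}{D'},
\label{cramer}
\end{equation}
and $\Sigma=\Sigma(V')=V_0-D/D'$. The polynomials $D$, $D'$ and the
vector-valued polynomial $\mathbf p$ have degree at most one in each
variable.

We first show that an eigenvalue can be tuned to $E$ with a probability
that is bounded below uniformly in the exterior. Precisely, for a
suitable $Q$ the set
\begin{equation}
\Omega=\{V'\in J_0^m:\ \Sigma(V')\in J_0\}
\end{equation}
has volume $|\Omega|\ge c$ for every $S$. This is a single-site,
conditional version of the lower bounds on the density of states in
\cite{Wegner,HM}. Zero lies in the support of the spectral measure of
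$\delta_0$ for the clean operator $h_0=T+v-E_c$. Approximating a narrow
bump at zero uniformly on $\sigma(h_0)$, we find a real polynomial $f$
with
\begin{equation}
\langle0|(1-h_0^2/\eta^2)f(h_0)^2|0\rangle=2c_1>0.
\label{bump}
\end{equation}
Choose the radius of $Q$ larger than $2\deg f+3$. If $h_0$ is replaced
by $h$, the matrix element (\ref{bump}) does not involve $S$. By
continuity there is then a $b\in(0,\eta]$, independent of $S$, such that
it exceeds $c_1$ whenever $|E-E_c|\le b$ and $|V_x-v|\le b$ throughout
$Q$. The polynomial $(1-\lambda^2/\eta^2)f(\lambda)^2$ is bounded on
$[-\eta,\eta]$ and nonpositive elsewhere. Hence the spectral measure
$\mu$ of $\delta_0$ for $h$ satisfies $\mu([-\eta,\eta])\ge c_2>0$.

Integrate this bound over $|V_0-v|\le b$, at fixed $V'\in[v-b,v+b]^m$,
and apply the rank-one facts to the matrix $h$. An atom of $\mu$ at
$\lambda\in[-\eta,\eta]$ requires
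$\Sigma(V'-\lambda)=V_0-\lambda\in J_0$, where all components of $V'$
are shifted. Also $\int dV_0\,\mu(d\lambda)=d\lambda$. The values
$\lambda\in[-\eta,\eta]$ with $V'-\lambda\in\Omega$ therefore have
measure at least $2bc_2$. A further integration over $V'$ gives
$2\eta|\Omega|\ge(2b)^{m+1}c_2$, as claimed.

Next we compare the two ratios in (\ref{cramer}) by an estimate of Remez
type. The substitution $V=\tan\theta$ shows that
\begin{equation}
\int\frac{dV}{1+V^2}\,\frac{(1+|V|)^s}{|\beta V+\gamma|^s}
\le\frac{C_s}{\max(|\beta|,|\gamma|)^s}.
\label{one}
\end{equation}
Let $P$ be a nonzero polynomial of degree at most one in each variable,
and let $[P]$ be the largest norm of its coefficients. Apply (\ref{one})
to one variable after another, each time keeping the part of $P$ that
contains the largest coefficient. This gives
\begin{equation}
\int\prod_x\frac{(1+|V_x|)^s\,dV_x}{1+V_x^2}\;\|P\|^{-s}\le C_s[P]^{-s}.
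\label{many}
\end{equation}
For vector-valued $P$ one first projects on the direction of the largest
coefficient.

Let $\langle\cdot\rangle_Q$ be the average over $V_Q$. Since
$\|\mathbf p\|\le[\mathbf p]\prod_x(1+|V_x|)$, eqs.~(\ref{rho}) and
(\ref{many}) with $P=D$ imply
\begin{equation}
\langle\|G\delta_0\|_A^s\rangle_Q\le C_s\big([\mathbf p]/[D]\big)^s.
\label{upper}
\end{equation}
For the opposite direction we may assume $\mathbf p\ne0$. On the bounded
set $\Omega$ we have $|D'|\le C[D]$. H\"older's inequality, followed by
(\ref{many}) with $s=1/2$, gives
\begin{equation}
\int_\Omega\|\mathbf p\|\ge|\Omega|^3
\Big(\int_\Omega\|\mathbf p\|^{-1/2}\Big)^{-2}\ge c\,[\mathbf p].
\end{equation}
On $\Omega$, both $\rho_0(\Sigma)$ and the density of $V'$ are bounded
below, so
\begin{equation}
\langle\rho_0(\Sigma)\|\psi\|_A\rangle_Q\ge c\,[\mathbf p]/[D].
\label{lower}
\end{equation}
Combining (\ref{upper}) with (\ref{lower}), and averaging over the frozen
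variables with Jensen's inequality, proves (\ref{key}).

We now use the fact that $E_c\notin\Xi$. Given a large integer $r$, set
$M=\lceil\ln^2r\rceil$ and $\ell=2Mr$. Opacity depends only on the
numbers $V_x-E$ in $\Lambda_{3\ell}$. Following Chayes \emph{et al.}
\cite{CCFS}, we regard a change of energy by $\Delta=E_c-E$ as a shift of
their distribution. For $\rho$ of bounded variation, the shift changes
any probability by at most $C|\Lambda_{3\ell}|\Delta$. If
$\mathcal I<\infty$, each site has overlap
$\int[\rho(w)\rho(w+\Delta)]^{1/2}dw\ge1-\mathcal I\Delta^2/8$. The
overlaps multiply, and the change is at most
$(\mathcal I|\Lambda_{3\ell}|)^{1/2}\Delta/2$. Thus, for
\begin{equation}
0<E_c-E\le c\,\ell^{-\kappa},
\label{window}
\end{equation}
the cube fails to be opaque at $E$ with probability at least $p_0/2$.

Divide the cube by concentric double layers
$L_k=\{R_k-1\le|x|\le R_k\}$. Here $R_0=\ell$, and for $k=1,\dots,M$ the
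radius $R_k$ is any of the $r$ integers in
$(\ell+(2k-1)r,\ \ell+2kr]$. The distance between two sites in
consecutive layers lies between $r$ and $4\ell$. Put
$g_k=\|\chi_{L_{k-1}}G\chi_{L_k}\|$.

Let $u=G_{3\ell}\varphi$ for a unit vector $\varphi$ supported on
$\partial$, and let $\chi$ project on $\Lambda_{R_k}$. Then
$(H-E)\chi u=[T,\chi]u$. Since $G$ inverts $H-E$ on functions of finite
support, $\chi u=G[T,\chi]u$. The commutator acts within $L_k$ and has
norm at most $\|T\|$, so
\begin{equation}
\|u\|_{L_{k-1}}\le\|T\|\,g_k\,\|u\|_{L_k}.
\end{equation}
At the two ends of this chain we have $\|u\|_{L_M}\le\|G_{3\ell}\|$ and
$\|u\|_{\Lambda_\ell}\le\|T\|\|G_\ell\|\|u\|_{L_0}$. By Wegner's bound,
both resolvent norms are at most $\ell^{d+1}$, except with probability
$C/\ell$. If in addition every $g_k\le1/(2\|T\|)$, then
$\|u\|_{\Lambda_\ell}\le\|T\|\ell^{2d+2}2^{-M}$. This is smaller than any
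power of $1/\ell$ for large $r$, so the cube is opaque.

In the window (\ref{window}), some $g_k$ must therefore exceed
$1/(2\|T\|)$ with probability at least $p_0/4$. We bound $g_k$ by the
Hilbert--Schmidt norm and use the symmetry of $G$. Markov's inequality
then gives
\begin{equation}
c\le\sum_{k=1}^M\overline{g_k^s}
\le\sum_{k=1}^M\sum_{x\in L_{k-1}}\overline{\|G\delta_x\|^s_{L_k}}.
\label{chain}
\end{equation}
Apply (\ref{key}), translated to $x$, to each term. Then average over
independent uniform choices of the radii. A given site belongs to $L_k$
for at most two of the $r$ values of $R_k$. By concavity and statistical
homogeneity,
\begin{equation}
c\le M\ell^{d-1}\big(q/\sqrt r\,\big)^s,\qquad
q=\overline{\rho_0(\Sigma)\|\psi\|_B},
\label{q}
\end{equation}
where $B=\{r\le|y|\le4\ell\}$.

It remains to relate $q$ to the density. Let $\Lambda=\{|y|\le4\ell\}$.
Adding the weight outside $\Lambda$ to the numerator and denominator
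shows that
$\|\psi\|_B^2/\|\psi\|_\Lambda^2\le\|\psi\|^2_{|y|\ge r}/\|\psi\|^2$.
The Cauchy--Schwarz inequality, with (\ref{NE}) and (\ref{count}), now
gives $q^2\le C\ell^dN_E(r)$. By (\ref{q}),
\begin{equation}
N_E(r)\ge c\,r\,\ell^{-d}\,(M\ell^{d-1})^{-2/s}
\label{final}
\end{equation}
for almost every $E$ in the window (\ref{window}). Since $M$ and $\ell/r$
grow only logarithmically, taking $s$ close to 1 proves (\ref{resolved})
and (\ref{tail}) in cases (a) and (b).

In case (c), the ratio of $\rho_x(V)$ to $1/(1+V^2)$ lies between
$c/(1+U_x^2)$ and $C(1+U_x^2)$. At fixed $U$, the constant in (\ref{key})
therefore grows at most like a fixed power of $1+\max_Q|U_x|$. For any
$\epsilon'>0$, the probability that $|U_x|>r^{\epsilon'}$ somewhere in
$\Lambda_{3\ell}$ tends to zero. We discard these configurations before
writing (\ref{chain}). This costs a factor $r^{-C\epsilon'}$ in
(\ref{final}), which is absorbed in $\epsilon$ and completes the proof.

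The bound extends to a trapped thermal gas. Let $\varrho$ be its
normalized one-body density matrix, prepared independently of the
disorder. Assume that the momentum distribution
$\sum_{x,y}\varrho(x,y)e^{-ik(x-y)}$ is at least $n_0>0$. Equivalently,
the translates of $\varrho$ obey $\sum_z\varrho_z\ge n_0$. In cases (a)
and (b) the eigenvalues are simple \cite{simple}, so the state $\phi_j$
enters the stationary density with weight
$\langle\phi_j|\varrho|\phi_j\rangle$. Its weight beyond distance $r$ is
at least $w_j=1-\sup_z\|\phi_j\|^2_{z+\Lambda_r}$, a
translation-invariant quantity. Insert $1=\sum_z|\phi_j(z)|^2$ and shift
$z$ to the origin in each term. The tail of the cloud then obeys
\begin{equation}
N^\varrho(r)\ge\overline{\sum_{E_j\in I}
\langle\phi_j|\varrho|\phi_j\rangle w_j}
\ge n_0\overline{\sum_{E_j\in I}|\phi_j(0)|^2w_j}.
\end{equation}
The same shift expresses $N(2r)$ as the last average with $w_j$ replaced
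by $\sum_{|x-y|\ge2r}|\phi_j(x)|^2|\phi_j(y)|^2$. This sum is at most
$2w_j$, because $x$ and $y$ cannot lie in the same translate of
$\Lambda_r$. Hence $N^\varrho(r)\ge n_0N(2r)/2$, and (\ref{tail}) holds
for the cloud with the same $\alpha$.

For the standard Anderson model, with equal hoppings and box disorder, no
assumption about a mobility edge is needed to exclude a stretched
exponential. The edges of its spectrum belong to $\Xi$ \cite{Kirsch}. If
the whole spectrum does, then by (\ref{loc}) the stationary tail of a
point source decays faster than $\exp(-r^\zeta)$ for every $\zeta<1$.
Otherwise the lowest energy outside $\Xi$ is a mobility edge in the
interior of the spectrum, and (\ref{tail}) holds with $\alpha=4d-3$.
Nothing in between is possible. In particular, the form
$|\log\overline n|\propto r^{4/7}$ obtained for diffusing atoms in
\cite{MS} is never the asymptotic stationary profile. A recent preprint
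\cite{OAI} reports an interval of absolutely continuous spectrum for this
model in $d\ge3$ at sufficiently weak disorder. Granting that result,
which we use nowhere else, the power-law alternative is the one realized
there.

Our exponent is not expected to be optimal. Scaling theory predicts
$N(r)\sim r^{-1/\nu}$, with $1/\nu\approx0.64$ in 3D \cite{Skip,SO}. We
have not derived this value, nor an upper bound at the edge. The exponent
$\alpha$ does not depend on the lattice spacing, but the constants do, so
the continuum limit is not covered. We also have no estimate of the
radius at which (\ref{tail}) sets in, which a comparison with data in a
finite field of view would require. Within these limits, the distinction
drawn in \cite{MS} between diffusive and localized tails requires no
assumption about critical behavior: the existence of a mobility edge
already forces the localized atoms to have a tail that decays no faster
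than a power.

\end{document}
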